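\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Blow up near sign-changing stationary solutions]{Blow up near sign-changing stationary solutions of semilinear heat equations in generic and in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \textit{Mathematics Subject Classification:} 35K91, 35B44, 35B35, 35J91}
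\thanks{\textit{Keywords}: semilinear heat equation, finite-time blow-up, sign-changing stationary solutions, perturbation of the boundary.}

\begin{abstract}
We study the Dirichlet problem for
\[
v_t-\Delta v=|v|^{p-1}v
\]
in a smooth bounded domain of $\R^N$. For every $N\ge2$ and $p>1$ we prove that, in a generic domain, every sign-changing stationary solution $u$ has the following property: the solution starting from $\lambda u$ blows up in finite time if $|\lambda-1|>0$ is small. In an arbitrary planar domain the same is true as soon as $p\ge5$ and $\|u^-\|_\infty^{p-1}\le\frac1{40}\|u^+\|_\infty^{p-1}$. For large $p$ and under the natural energy bound, $\frac1{40}$ can be replaced by any constant smaller than $1$, and this is optimal. Finally, for all $N\ge1$, all $p>1$ and all domains, the set of initial data of global solutions is not star-shaped with respect to the origin.
\end{abstract}

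\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a smooth bounded domain and let $p>1$. The problem
\begin{equation}\label{heat}
\left\{\begin{array}{ll}
v_t-\Delta v=|v|^{p-1}v&\text{in }\Omega\times(0,T)\\
v=0&\text{on }\partial\Omega\times(0,T)\\
v(0)=v_0&\text{in }\Omega
\end{array}\right.
\end{equation}
has a unique maximal solution for each $v_0$ in the space $C_0(\Omega)$ of continuous functions on $\overline\Omega$ vanishing on $\partial\Omega$. If $T_{v_0}$ is its existence time, we put
\[
\G=\{v_0\in C_0(\Omega):T_{v_0}=+\infty\},\qquad \B=\{v_0\in C_0(\Omega):T_{v_0}<+\infty\}.
\]
The nonnegative elements of $\G$ form a convex set (see \cite{QS}). For sign-changing data the picture is different, as one can see near the classical solutions of
\begin{equation}\label{stat}
-\Delta u=|u|^{p-1}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.
\end{equation}
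We say that such a solution has the \emph{blow-up property} if there is $\epsilon>0$ such that
\[
\lambda u\in\B\qquad\text{whenever }0<|1-\lambda|<\epsilon.
\]
Since $u\in\G$, this prevents $\G$ from being star-shaped with respect to $0$.

The property was discovered by Cazenave, Dickstein and Weissler \cite{CDW1}, for radial sign-changing solutions in a ball, with $N\ge3$ and $p$ slightly below $p_S=\frac{N+2}{N-2}$. They also treated the ball of $\R^3$ for $p$ close to $1$; see \cite{CDW3,CDW4} for this and for the structure of $\G$, and \cite{CDW2} for a related result in $\R^N$. Marino, Pacella and Sciunzi \cite{MPS} considered general domains, $p\to p_S$, and solutions with the energy of two bubbles such that $\|u^-\|_\infty/\|u^+\|_\infty\to0$. Ianni, Musso and Pistoia \cite{IMP} studied $p=p_S$ in domains with a small hole.

In the plane, Dickstein, Pacella and Sciunzi \cite{DPS} proved the property for radial sign-changing solutions and large $p$. De Marchis and Ianni \cite{DI} then proved it, along a subsequence $p\to+\infty$, for families $(u_p)$ of sign-changing solutions in a general planar domain such that
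\begin{gather}
p\int_\Omega|\nabla u_p|^2\,dx\le C,\tag{A}\\
\lim_{R\to+\infty}\lim_{p\to+\infty}\ \sup\Big\{\Big|\frac{u_p(y)}{u_p(x_p)}\Big|^{p-1}:\ |y-x_p|>R\mu_p\Big\}=0.\tag{B}
\end{gather}
Here $u_p(x_p)=\|u_p\|_\infty$ and $\mu_p^{-2}=p\|u_p\|_\infty^{p-1}$. They verified (B) for a class of solutions with rotational symmetry.

All these results for bounded domains concern special solutions and a limiting regime of the parameters. Some restriction is needed: as noted in \cite{MPS}, the property fails for an odd solution with two nodal regions in a ball, and it always fails when $N=1$. Our main result shows that for $N\ge2$ such failures are exceptional. Let $\D$ be the set of smooth bounded domains of $\R^N$ with the $C^\infty$ topology, in which the domains near $\Omega$ are parametrized by normal graphs of small functions in $C^\infty(\partial\Omega)$. It is a Baire space.

\begin{theorem}\label{thm:generic}
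Let $N\ge2$ and $p>1$. There is a dense $G_\delta$ subset of $\D$ such that, for each $\Omega$ in this subset, every sign-changing solution of \eqref{stat} has the blow-up property.
\end{theorem}

Nothing is assumed here on the exponent, the energy or the shape of the solution. In a prescribed domain, it is enough to compare the heights of the positive and negative parts $u^\pm\ge0$.

\begin{theorem}\label{thm:height}
Let $N\ge2$, $p>1$ and $(N-2)p\le N+2$. There is $\theta=\theta(N,p)>0$, bounded away from zero on compact sets of such exponents, such that in every $\Omega\in\D$ every sign-changing solution of \eqref{stat} with
\begin{equation}\label{ratio}
\|u^-\|_\infty^{p-1}\le\theta\,\|u^+\|_\infty^{p-1}
\end{equation}
has the blow-up property. If $N=2$ and $p\ge5$, one can take
\begin{equation}\label{theta}
\theta=\frac14-\frac1{2p}-\frac1{2(p-1)}\ \ge\ \frac1{40}.
\end{equation}
\end{theorem}

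Conditions (A) and (B) imply $\|u_p^-\|_\infty^{p-1}/\|u_p^+\|_\infty^{p-1}\to0$ (see \cite[Proposition 2.3]{DI}). Thus Theorem \ref{thm:height} contains the main theorem of \cite{DI}, with no energy bound, no subsequence and no information on $u^+$ other than its maximum. It also removes the energy assumption from the main theorem of \cite{MPS}. For radial solutions in the disc, $\|u^-\|_\infty/\|u^+\|_\infty$ does not depend on the number of nodal regions and has a limit smaller than $\frac12$ as $p\to+\infty$ \cite[Proposition 2.4 and its proof]{DPS}. Hence the threshold exponent in \cite{DPS} can be chosen independently of that number.

If (A) is retained, we can find the best constant in \eqref{ratio}.

\begin{theorem}\label{thm:sharp}
Let $N=2$, $\Omega\in\D$, $C>0$ and $0<\theta<1$. There is $p^*=p^*(\Omega,C,\theta)$ such that, for $p>p^*$, every sign-changing solution of \eqref{stat} satisfying $(A)$ and \eqref{ratio} has the blow-up property. The statement is false for $\theta=1$.
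\end{theorem}

The last result settles the question of star-shapedness in all cases, including $N=1$ and the domains in which \eqref{stat} has no nontrivial solution.

\begin{theorem}\label{thm:rays}
Let $N\ge1$, $p>1$ and $\Omega\in\D$. Let $\lambda_1,\dots,\lambda_n$ be distinct positive numbers and $I\subset\{1,\dots,n\}$. There is $v_0\in C_c^\infty(\Omega)$ such that
\[
\lambda_iv_0\in\G\ \text{ for }i\in I,\qquad\lambda_iv_0\in\B\ \text{ for }i\notin I.
\]
In particular $\G$ is never star-shaped with respect to $0$.
\end{theorem}

We do not characterize the exceptional domains in Theorem \ref{thm:generic}, and we do not claim that \eqref{theta} is optimal when (A) is dropped.

As in the earlier papers, the blow-up property is deduced from a criterion of \cite{CDW1,CDW3}: it holds if $u$ is not orthogonal to the first eigenfunction of the linearized operator. For Theorem \ref{thm:height} we check this by a pointwise inequality and a lower bound on the eigenvalue. Theorem \ref{thm:sharp} uses rescaling, as in \cite{DPS,DI}. For Theorem \ref{thm:generic} we corrugate the boundary and compute a second variation, in the spirit of Henry's method of rapidly oscillating solutions \cite{Henry}. The nonlinearity may have too few derivatives for this computation. We overcome the difficulty by choosing deformations that transport $u$ into an almost exact solution, using the partial hodograph transform of \cite{KN}. Theorem \ref{thm:rays} rests on a transfer from high to low frequencies, a mechanism known from norm inflation results such as \cite{BP}.

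Section \ref{sec:prel} contains the criterion and some basic facts. Theorems \ref{thm:height} and \ref{thm:sharp} are proved in Sections \ref{sec:height} and \ref{sec:sharp}. Section \ref{sec:pert} is devoted to boundary perturbations, which give Theorem \ref{thm:generic} in Section \ref{sec:generic}. Theorem \ref{thm:rays} is proved in Section \ref{sec:rays}.

\section{Preliminary results}\label{sec:prel}

Let $f(s)=|s|^{p-1}s$. For a nontrivial solution $u$ of \eqref{stat} we denote by
\begin{itemize}
\item $L=-\Delta-f'(u)$ the linearized operator, with Dirichlet conditions,
\item $-\Lambda$ its first eigenvalue and $\varphi>0$ a first eigenfunction,
\item $J(u)=\int_\Omega f(u)\varphi\,dx$ (only the sign of this number matters).
\end{itemize}
Since $Lu=-(p-1)f(u)$, we have $\Lambda>0$ and
\begin{equation}\label{same}
\Lambda\int_\Omega u\varphi\,dx=(p-1)J(u).
\end{equation}

Let $w$ be $u^+$ or $u^-$, extended by zero. Kato's inequality gives $-\Delta w\le w^p$ in $\R^N$. Therefore
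\begin{equation}\label{mean}
\frac1{|\partial B_r|}\int_{\partial B_r(x)}w\ \ge\ w(x)-\frac{r^2}{2N}\|w\|_\infty^p\qquad(x\in\R^N,\ r>0).
\end{equation}

We shall also use unique continuation: if $|\Delta z|\le C|z|$ in $\Omega$, and $z$ and its normal derivative $\partial_nz$ vanish on a nonempty open part of $\partial\Omega$, then $z\equiv0$.

The next criterion is due to Cazenave, Dickstein and Weissler \cite{CDW1,CDW3}; see also \cite{GW}. We include a proof in order to cover all $p>1$.

\begin{proposition}\label{prop:CDW}
A sign-changing solution of \eqref{stat} with $J(u)\ne0$ has the blow-up property.
\end{proposition}

\begin{proof}
By \eqref{same} and symmetry we may assume $\int_\Omega u\varphi>0$. Let $v_\lambda$ be the solution starting from $\lambda u$. The function $z_\lambda=(v_\lambda-u)/(\lambda-1)$ solves a linear heat equation with datum $u$, whose potential tends to $f'(u)$ uniformly on bounded time intervals as $\lambda\to1$. So $z_\lambda(T)\to e^{-TL}u$ in $C^1(\overline\Omega)$ for every $T>0$. As $T\to+\infty$, $e^{-\Lambda T}e^{-TL}u$ tends in $C^1(\overline\Omega)$ to a positive multiple of $\varphi$. By Hopf's lemma, $z_\lambda(T)>0$ in $\Omega$ for a fixed large $T$ and all $\lambda\neq1$ close to $1$.

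For $\lambda>1$ it follows that $z=v_\lambda-u$ is positive for $t\ge T$. By homogeneity, $f(a+b)-f(a)-a^{p-1}b\ge cb^p$ for all $a,b\ge0$, with $c>0$. The inequalities of Kato and Jensen give
\[
\frac d{dt}\int_\Omega zu^+\ge\int_\Omega\big(f(u+z)-f(u)-|u|^{p-1}z\big)u^+\ge c\int_\Omega z^pu^+\ge c'\Big(\int_\Omega zu^+\Big)^p.
\]
Hence $v_\lambda$ is not global. For $\lambda<1$ we argue in the same way with $u-v_\lambda$ and $u^-$.
\end{proof}

\section{Proof of Theorem \ref{thm:height}}\label{sec:height}

The theorem follows at once from Proposition \ref{prop:CDW} and the next two lemmas.

\begin{lemma}
Let $u$ be a sign-changing solution of \eqref{stat}. If $\Lambda\ge p\|u^-\|_\infty^{p-1}$, then $J(u)>0$.
\end{lemma}

\begin{proof}
Integrating the equation of $\varphi$ and using Hopf's lemma, we get $p\int|u|^{p-1}\varphi>\Lambda\int\varphi$. Let $m=\|u^-\|_\infty$. Since $u\ge-m$,
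\[
(u-m)\big(|u|^{p-1}-m^{p-1}\big)\ge0\quad\text{in }\Omega.
\]
We multiply by $\varphi$, integrate and use \eqref{same}:
\[
\Big(\frac\Lambda{p-1}-m^{p-1}\Big)\int_\Omega u\varphi\ \ge\ m\int_\Omega\big(|u|^{p-1}-m^{p-1}\big)\varphi\ >\ m\Big(\frac\Lambda p-m^{p-1}\Big)\int_\Omega\varphi\ \ge\ 0.
\]
The first factor on the left is positive, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:Lambda}
There is $\theta$ as in Theorem \ref{thm:height} such that $\Lambda\ge\theta p\|u^+\|_\infty^{p-1}$ for all solutions of \eqref{stat} in all domains.
\end{lemma}

\begin{proof}
Let $w=u^+\not\equiv0$. By translation and scaling we may assume $w(0)=\|w\|_\infty=1$.

\emph{The case $N=2$, $p\ge5$.} We use $\zeta w$ as a test function in the Rayleigh quotient of $L$. The equation for $u$, tested with $\zeta^2w$, and the bound $w\le1$ give
\[
\Lambda\int\zeta^2\ \ge\ \Lambda\int\zeta^2w^2\ \ge\ (p-1)\int w^{p+1}\zeta^2-\int w^2|\nabla\zeta|^2\ \ge\ (p-1)\int w^{p+1}\zeta^2-\int|\nabla\zeta|^2.
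\]
Take $\zeta=(1-|x|^2/4)_+^{p/2}$. By \eqref{mean} and Jensen's inequality, the mean of $w^{p+1}$ on $\partial B_r$ is at least $(1-r^2/4)_+^{p+1}$. In the variable $|x|^2/4$ one computes
\[
\int\zeta^2=\frac{4\pi}{p+1},\qquad\int w^{p+1}\zeta^2\ge\frac{4\pi}{2p+2},\qquad\int|\nabla\zeta|^2=\frac{\pi p}{p-1}.
\]
Thus $\Lambda\ge\frac{p-1}2-\frac{p(p+1)}{4(p-1)}=p\theta$, with $\theta$ given by \eqref{theta}.

\emph{The general case.} We use the test functions of Farina \cite{Farina}. Fix $a>1$ and $b$ with $\frac{a^2}{2a-1}<b<p$. Put $\ell=\frac{p+2a-1}{p-1}$, so that $\ell>\frac{p+1}{p-1}\ge\frac N2$. Testing the equation with $w^{2a-1}\zeta^2$ and using Young's inequality, we find
\[
\int|\nabla(w^a\zeta)|^2\le b\int w^{p+2a-1}\zeta^2+C\int w^{2a}|\nabla\zeta|^2.
\]
The Rayleigh quotient of $w^a\zeta$ then gives
\[
(p-b)\int w^{p+2a-1}\zeta^2\le\int w^{2a}\big(C|\nabla\zeta|^2+\Lambda\zeta^2\big).
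\]
Take $\zeta=\chi^\ell$, where $\chi$ is a standard cut-off equal to $1$ on $B_R$ and supported in $B_{2R}$, with $R\ge1$. By \eqref{mean} and H\"older's inequality,
\[
c\le\int w^{p+2a-1}\chi^{2\ell}\le CR^N(R^{-2}+\Lambda)^\ell.
\]
If $\Lambda\le1$, the choice $R=\Lambda^{-1/2}$ gives $\Lambda^{\ell-N/2}\ge c'>0$. All choices and constants are locally uniform in $p$.
\end{proof}

\section{Asymptotic spectral analysis and proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Let $N=2$ and let $u_p$, $p\to+\infty$, be a sequence of sign-changing solutions satisfying (A) and \eqref{ratio} with $\theta<1$. It suffices to prove that $J(u_p)>0$ along a subsequence, and we pass to subsequences freely.

Let $M_p=\|u_p\|_\infty=\|u_p^+\|_\infty$ and $\mu_p^{-2}=pM_p^{p-1}$. Since $M_p^{p-1}$ is at least the first Dirichlet eigenvalue of $-\Delta$, we have $\mu_p\to0$. Normalize the first eigenfunction by $\max\varphi_p=1$. Given points $z_p\in\Omega$, we set
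\[
V_p(x)=\Big|\frac{u_p(z_p+\mu_px)}{M_p}\Big|^{p-1},\qquad\widetilde\varphi_p(x)=\varphi_p(z_p+\mu_px),\qquad\widetilde\Lambda_p=\mu_p^2\Lambda_p,
\]
extending the functions by zero outside $\widetilde\Omega_p=(\Omega-z_p)/\mu_p$. Then $-\Delta\widetilde\varphi_p+\widetilde\Lambda_p\widetilde\varphi_p=V_p\widetilde\varphi_p$ in $\widetilde\Omega_p$. By Lemma \ref{lem:Lambda}, $\frac1{40}\le\widetilde\Lambda_p\le1$, so we may assume $\widetilde\Lambda_p\to\Lambda_\infty>0$. By (A) and H\"older's inequality,
\begin{equation}\label{mass}
\int_{\R^2}V_p=p\int_\Omega|u_p|^{p-1}\le C'.
\end{equation}
Let $U(x)=-2\log(1+|x|^2/8)$, and let $-\Lambda^*$ be the bottom of the spectrum of $-\Delta-e^U$ in $L^2(\R^2)$.

\begin{lemma}\label{lem:profile}
Up to a subsequence, either $V_p\to0$ locally uniformly, or $\widetilde\Omega_p$ exhausts $\R^2$ and
\[
V_p\to V_\infty=b\,e^{U(\sqrt b\,(x-\bar x))}\quad\text{locally uniformly, with }0<b\le1,\ \bar x\in\R^2.
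\]
In the second case the rescaled $u_p$ has constant sign on each fixed ball for large $p$, and $b\le\theta$ if this sign is negative.
\end{lemma}

\begin{proof}
If the first alternative fails, then after a bounded translation $V_p(0)\ge c>0$. Let $\pm$ be the sign of $u_p(z_p)$. By \eqref{mean}, the mean of $u_p^\pm/M_p\le1$ on $B_{R\mu_p}(z_p)$ tends to $1$ for each $R$. Hence $|B_R\setminus\widetilde\Omega_p|\to0$. Since $\partial\Omega$ is smooth, $\widetilde\Omega_p$ exhausts $\R^2$.

The functions $v_p=p\big(\pm u_p(z_p+\mu_p\,\cdot)/M_p-1\big)$ satisfy $v_p\le0$, $v_p(0)\ge-C$ and $-\Delta v_p=f(1+v_p/p)\in[-1,1]$. By Harnack's inequality and elliptic estimates, they converge in $C^1_{loc}$ to a solution $v\le0$ of $-\Delta v=e^v$, and $V_p\to e^v$. By \eqref{mass}, $e^v\in L^1(\R^2)$, and the classification of Chen and Li \cite{CL} says that $e^v$ has the stated form. The last assertion follows from the local boundedness of $v_p$ and from \eqref{ratio}.
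\end{proof}

If $z_p$ is a maximum point of $u_p$, the second alternative holds with $b=1$. Compactly supported test functions then show that
\begin{equation}\label{Lstar}
\Lambda_\infty\ge\Lambda^*.
\end{equation}

\begin{lemma}\label{lem:loc}
If $\varphi_p(z_p)\ge c>0$, then the second alternative of Lemma \ref{lem:profile} holds, with positive sign. Moreover $\widetilde\varphi_p\to\varphi_\infty>0$ locally uniformly, up to a subsequence.
\end{lemma}

\begin{proof}
We have $-\Delta\widetilde\varphi_p+\frac1{40}\widetilde\varphi_p\le V_p$ in $\R^2$. So $\widetilde\varphi_p\le K*V_p$, where $K\in L^1$ is the fundamental solution of $-\Delta+\frac1{40}$. Since $V_p\le1$, this excludes the first alternative. Hence $\widetilde\varphi_p$ converges to a bounded positive solution of
\[
-\Delta\varphi_\infty+\Lambda_\infty\varphi_\infty=V_\infty\varphi_\infty.
\]
The right-hand side is in $L^2$, so $\varphi_\infty\in H^2(\R^2)$ is an eigenfunction of $-\Delta-V_\infty$. Consequently $0<\Lambda_\infty\le b\Lambda^*$. By \eqref{Lstar}, $b=1>\theta$, and the sign is positive.
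\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Lemma \ref{lem:loc} shows that $\sup_{\{u_p<0\}}\varphi_p\to0$. Let $z_p$ be a maximum point of $\varphi_p$. By Lemma \ref{lem:loc} and \eqref{mass},
\[
\frac p{M_p}J(u_p)=\int_{\widetilde\Omega_p}\frac{u_p(z_p+\mu_px)}{M_p}V_p\widetilde\varphi_p\ \ge\ \int_{B_1}V_\infty\varphi_\infty-o(1)-C'\sup_{\{u_p<0\}}\varphi_p.
\]
This is positive for large $p$, and Proposition \ref{prop:CDW} applies.

For $\theta=1$, let $\Omega$ be a disc and let $u_p$ be the odd extension of a least energy positive solution in a half disc. Its energy is at most twice the least energy in a fixed smaller disc, so (A) holds by \cite{RW}. Clearly $\|u_p^-\|_\infty=\|u_p^+\|_\infty$. For $0<\lambda<1$ the solution starting from $\lambda u_p$ is odd, and by comparison in the half disc its modulus stays below $|u_p|$. Thus $\lambda u_p\in\G$.
\end{proof}

\section{Perturbations of the boundary}\label{sec:pert}

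Let $N\ge2$ and $p>1$. Fix $r>N$ and put $X=W^{2,r}(\Omega)\cap W^{1,r}_0(\Omega)$. For $\Theta$ close to the identity in $C^2(\overline\Omega;\R^N)$, let $\Delta_\Theta w=(\Delta(w\circ\Theta^{-1}))\circ\Theta$ and
\[
\PP(\Theta,w)=-\Delta_\Theta w-f(w).
\]
This is a $C^1$ map of $(\Theta,w)\in C^2\times X$ with values in $L^r(\Omega)$. Its zeros correspond to the solutions of \eqref{stat} in $\Theta(\Omega)$.

Suppose that $u$ is \emph{nondegenerate}, that is, $\ker L=\{0\}$. By the implicit function theorem and elliptic estimates, $\PP(\Theta,\cdot)$ has exactly one zero $u_\Theta$ uniformly close to $u$. It is nondegenerate, it depends continuously on $\Theta$, and
\begin{equation}\label{ift}
\|u_\Theta-u\|_\infty\le C\|\PP(\Theta,u)\|_\infty.
\end{equation}
By uniqueness, $u_\Theta\circ\Theta^{-1}$ depends only on $\Omega'=\Theta(\Omega)$. We denote it by $u_{\Omega'}$ and call it the \emph{continuation} of $u$. The aim of this section is the following result.

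\begin{proposition}\label{prop:key}
Let $u$ be a nontrivial nondegenerate solution of \eqref{stat}. Every neighborhood of $\Omega$ in $\D$ contains a domain $\Omega'$ with $J(u_{\Omega'})\ne0$.
\end{proposition}

We argue by contradiction. For the rest of the section we assume that, for some $k$,
\begin{equation}\label{contra}
J(u_{\Omega'})=0\quad\text{for all $\Omega'\in\D$ sufficiently $C^k$-close to $\Omega$}.
\end{equation}
In particular $J(u)=0$, so there is a unique $\psi$ such that
\begin{equation}\label{psi}
(L+\Lambda)\psi=f(u)\ \text{ in }\Omega,\qquad\psi=0\ \text{ on }\partial\Omega,\qquad\int_\Omega\psi\varphi\,dx=0.
\end{equation}
We shall corrugate the boundary with frequency $\omega$ and expand the second variation of $J$ as $\omega\to+\infty$. The term of order $\omega^{-1}$ will force $\partial_n\psi$ to vanish. Then the term of order $\omega^{-p}$ will give a contradiction. We set $\alpha=\min\{p-1,\frac12\}$.

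\subsection{Hodograph coordinates}

By unique continuation there are points of $\partial\Omega$ where $\nabla u\neq0$. Let $x_0$ be any of them. After a change of sign, a rigid motion and a scaling, which preserve \eqref{contra}, we have $x_0=0$ and $\nabla u(0)=e_N$. Near $0$ we use the coordinates
\[
y=(x_1,\dots,x_{N-1}),\qquad s=u(x),\qquad(y,s)\in Q=\{|y|<\rho,\ 0\le s<\rho\},
\]
and we write $x_N=Y(y,s)$. From now on in this section $\nabla$ is the gradient in $y$, $D=(\nabla,\partial_s)$ and $\dv=D\,\cdot$. Integrals without a specified measure are over $Q$, with respect to $dy\,ds$.

We have $dx=Y_s\,dy\,ds$, and the Dirichlet form becomes $\int A[Y]Da\cdot Db$, where
\[
A[Y]=\begin{pmatrix}Y_sI&-\nabla Y\\-\nabla Y^T&P[Y]\end{pmatrix},\qquad P[Y]=\frac{1+|\nabla Y|^2}{Y_s}.
\]
Equation \eqref{stat} reads
\begin{equation}\label{eqY}
\Delta_yY-\partial_sP[Y]-s^pY_s=0.
\end{equation}
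It follows that the Laplacian is $\T-s^p\partial_s$, where
\[
\T=\Delta_y-2\beta\cdot\nabla\partial_s+\kappa\,\partial_s^2,\qquad\beta=\frac{\nabla Y}{Y_s},\qquad\kappa=|\beta|^2+\frac1{Y_s^2}.
\]
At the origin $Y_s=1$, $\beta=0$ and $\kappa=1$.

The elliptic equation \eqref{eqY} does not contain $y$ explicitly, and $Y(\cdot,0)$ is smooth. Difference quotients in $y$ and Schauder estimates show, after reducing $\rho$, that all $y$-derivatives of $Y$ are in $C^{2,\alpha}(\overline Q)$. The same then holds for $\varphi$ and $\psi$, because $s^{p-1}$ is of class $C^\alpha$ and is independent of $y$. Therefore
\[
g=\varphi/s\qquad\text{and}\qquad\sigma=\psi/s
\]
have all their $y$-derivatives in $C^{1,\alpha}(\overline Q)$, and $g>0$ by Hopf's lemma. The Laplacians of $\varphi$ and $\psi$ vanish on $\partial\Omega$, so
\begin{equation}\label{origin}
\varphi_{ss}(0)=\psi_{ss}(0)=0,\qquad\sigma_s(0)=0.
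\end{equation}
After a rotation in $y$ we may assume that
\begin{equation}\label{axis}
\nabla g(0)=g_1e_1\quad\text{for some }g_1\in\R.
\end{equation}

For $Z$ small in $C^2$ and compactly supported in $Q$, let $\Theta_Z(x)=x+Z(y,s)e_N$. Transport by $\Theta_Z$ replaces $Y$ by $Y+Z$. With $\delta P=P[Y+Z]-P[Y]$, we therefore have
\begin{equation}\label{resid}
\PP(\Theta_Z,u)=\frac{\E(Z)}{Y_s+Z_s},\qquad\E(Z)=\Delta_yZ-\partial_s\delta P-s^pZ_s.
\end{equation}
Note that $\E$ depends smoothly on $Z$, whatever the value of $p$.

\subsection{Boundary layers}

Fix a real $\gamma\in C_c^\infty(\{|y|<\rho\})$, and let $\omega$ be a large parameter. Constants below do not depend on $\omega$. For $m\in\R$, let $\cS^m$ be the class of finite sums
\[
W=\sum_je^{ij\omega y_1}a_j(y,s;\omega),\qquad j\in\mathbb Z,
\]
with a fixed set of modes $j$, in which the $a_j$ are supported in $\operatorname{supp}\gamma\times[0,\rho/2]$ and have continuous $y$-derivatives satisfying
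\[
|\partial_y^la_j|\le C_{l,n}\,\omega^m(1+\omega s)^{-n}\qquad\text{for all }l,n.
\]
We put $\langle W\rangle=a_0$. We write $W\in\cS_2^m$ if $\partial_s^iW\in\cS^{m+i}$ for $i=0,1,2$. A function independent of $\omega$ is called \emph{regular} if all its $y$-derivatives are continuous on $\overline Q$. The following rules are immediate.
\begin{itemize}
\item Orders add under multiplication. The operator $\nabla$ raises the order by one, but it does not raise the order of $\langle W\rangle$.
\item Multiplication by a regular function whose $y$-derivatives are all $O(s^b)$ lowers the order by $b$.
\item If $W\in\cS^m$, then $\int W=O(\omega^{m-1})$. If also $\langle W\rangle=0$, integration by parts in $y_1$ shows that $\int W$ decays faster than any power of $\omega$.
\end{itemize}

The principal part of $\T$ on the mode $j$ is the ordinary differential operator
\begin{equation}\label{ode}
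\kappa(y,0)\,\partial_s^2-2ij\omega\beta_1(y,0)\,\partial_s-j^2\omega^2.
\end{equation}
For $j\neq0$ its kernel is spanned by one growing and one decaying exponential. For $j=1$ the decaying one is $e^{-\omega\nu(y)s}$, where
\[
\nu=\frac{\sqrt{\kappa-\beta_1^2}-i\beta_1}{\kappa}\bigg|_{s=0},\qquad\re\nu>0,\qquad\nu(0)=1.
\]
We put $E=e^{\omega(iy_1-\nu(y)s)}$. Such functions are tacitly multiplied by a fixed cut-off in $s$, equal to $1$ near $s=0$. The resulting errors belong to every $\cS^m$.

\begin{lemma}\label{lem:solve}
Let $\mathcal M$ be the sum of $\T$ and a real operator of order at most one with regular coefficients. Given a real $F\in\cS^m$ and $M>0$, there is a real $W\in\cS_2^{m-2}$, with the same modes as $F$, such that $\mathcal MW-F\in\cS^{-M}$. If $\langle F\rangle=0$, we may require $W=0$ on $\{s=0\}$.
\end{lemma}

\begin{proof}
We invert \eqref{ode} on each mode of $F$. For $j\ne0$ we convolve with the decaying fundamental solution, which is bounded by $C\omega^{-1}e^{-c\omega|s|}$, and we subtract a decaying exponential to obtain the value $0$ at $s=0$. For $j=0$ we integrate twice from $s=+\infty$. After cutting off in $s$, this gives an element of $\cS_2^{m-2}$. By the rules above, the difference between $\mathcal M$ and \eqref{ode} maps $\cS_2^{m-2}$ into $\cS^{m-1}$. The error is therefore in $\cS^{m-1}$, and finitely many iterations prove the lemma.
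\end{proof}

We fix
\[
T>\max\{k,p+4\},\qquad M=\frac{2T+p+1}\alpha,\qquad n_0\ge2\ \text{ with }\ (T-1)(n_0+1)\ge M+1.
\]
The linearization $\E'(0)$ is an operator as in Lemma \ref{lem:solve}, and $\E'(0)(\gamma\re E)\in\cS^1$. So there is
\begin{equation}\label{Z1}
Z_1\in\gamma\re E+\cS_2^{-1},\qquad\langle Z_1\rangle=0,\qquad\E'(0)Z_1\in\cS^{-M}.
\end{equation}
We construct inductively $Z_n\in\cS_2^{n-1}$, $2\le n\le n_0$, and set $Z(t)=\sum_{n=1}^{n_0}t^nZ_n$. The coefficient of $t^n$ in $\E(Z(t))$ is $\E'(0)Z_n$ plus the $s$-derivative of a polynomial in $DZ_1,\dots,DZ_{n-1}$. This last term is in $\cS^{n+1}$. By Lemma \ref{lem:solve} we can choose $Z_n$ so that
\begin{equation}\label{coeff}
\text{the coefficient of $t^n$ in $\E(Z(t))$ belongs to $\cS^{-M}$ for $1\le n\le n_0$.}
\end{equation}
For $|t|\le\omega^{-T}$, Taylor's formula in the variable $t\omega$ gives
\begin{equation}\label{small}
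\|\E(Z(t))\|_\infty\le C\big(\omega^{-M}+\omega(|t|\omega)^{n_0+1}\big)\le C\omega^{-M}.
\end{equation}
Moreover $\|Z(t)\|_{C^2}\le C\omega^{2-T}$, and $Z(t)(\cdot,0)$ is smooth with $C^k$ norm $O(\omega^{k-T})$. Thus \eqref{contra} applies to $\Theta_{Z(t)}(\Omega)$ for large $\omega$.

\subsection{The second variation}

Let $-\Lambda_Z$ and $\Phi_Z$ be the first eigenvalue and eigenfunction of $-\Delta_{\Theta_Z}-f'(u)$ in $\Omega$, with $\int_\Omega\Phi_Z\varphi\,dx=\int_\Omega\varphi^2\,dx$. Note that the potential is kept fixed. Let $dm_Z$ be the pull-back of the Lebesgue measure by $\Theta_Z$, and put
\[
\widetilde J(Z)=\int_\Omega f(u)\Phi_Z\,dm_Z.
\]
The weak formulation depends analytically on $DZ\in L^\infty$, and the eigenvalue is simple. So $\Lambda_Z$, $\Phi_Z\in H_0^1(\Omega)$ and $\widetilde J(Z)$ are analytic functions of $Z$ in a fixed small $C^1$ ball. Since $\|Z_n\|_{C^1}\le C\omega^n$,
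\[
\widetilde J(Z(t))=tJ_1+t^2J_2+O(|t|^3\omega^3),
\]
where $J_1$ and $J_2$ depend on $\omega$.

\begin{lemma}\label{lem:J2small}
We have $J_2=O(\omega^{-p-1})$.
\end{lemma}

\begin{proof}
Let $t=\pm\omega^{-T}$ and $\Theta=\Theta_{Z(t)}$. By \eqref{ift}, \eqref{resid} and \eqref{small}, $\|u_\Theta-u\|_\infty\le C\omega^{-M}$. Hence $\|f'(u_\Theta)-f'(u)\|_\infty\le C\omega^{-\alpha M}$. The gap above the first eigenvalue is bounded below, so the first eigenfunction of $-\Delta_\Theta-f'(u_\Theta)$, normalized as above, is $\Phi_{Z(t)}+O(\omega^{-\alpha M})$ in $L^2$. By \eqref{contra}, $\widetilde J(Z(t))=O(\omega^{-\alpha M})$. Adding the expansions for the two signs of $t$, we get $|J_2|\le C(\omega^{3-T}+\omega^{2T-\alpha M})\le C\omega^{-p-1}$.
\end{proof}

To compute $J_2$ we use the following exact identity. Let
\[
\delta A=A[Y+Z]-A[Y],\qquad H=\big(1+(p-1)\sigma\big)s^p-\Lambda\sigma s.
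\]

\begin{lemma}
With $\Phi=\Phi_Z$,
\begin{equation}\label{exact}
\widetilde J(Z)=(\Lambda-\Lambda_Z)\int_\Omega\Phi\psi\,dm_Z+\int Z_sH\Phi-\int\delta A\,(sD\Phi-\Phi Ds)\cdot D\sigma-\int\E(Z)\sigma\Phi.
\end{equation}
\end{lemma}

\begin{proof}
We test the equation of $\Phi$ with $\psi$, we test \eqref{psi} with $\Phi$, and we subtract. Since $dm_Z-dx=Z_s\,dy\,ds$, the result is
\[
\widetilde J(Z)=(\Lambda-\Lambda_Z)\int_\Omega\Phi\psi\,dm_Z+\int Z_s\big(s^p+(ps^{p-1}-\Lambda)\psi\big)\Phi-\int\delta A\,D\Phi\cdot D\psi.
\]
Now $\psi=\sigma s$ and $\delta A$ is symmetric, so
\[
\delta A\,D\Phi\cdot D\psi=\delta A\,Ds\cdot D(\sigma\Phi)+\delta A\,(sD\Phi-\Phi Ds)\cdot D\sigma.
\]
Finally $\delta A\,Ds=(-\nabla Z,\delta P)$. Integration by parts gives $\int\delta A\,Ds\cdot D(\sigma\Phi)=\int(\E(Z)+s^pZ_s)\sigma\Phi$, and \eqref{exact} follows.
\end{proof}

Along $Z(t)$ we write
\begin{gather*}
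\delta A=tA_1+t^2A_2+\cdots,\qquad\delta P=tP_1+t^2P_2+\cdots,\\
\Phi_Z=\varphi+t\Phi_1+\cdots,\qquad\Lambda_Z=\Lambda+t\Lambda_1+\cdots.
\end{gather*}
Thus $A_n\in\cS^n$ has blocks $Z_{n,s}I$, $-\nabla Z_n$ and $P_n$, where $Z_{n,s}=\partial_sZ_n$. Explicitly,
\begin{equation}\label{P12}
\begin{gathered}
P_1=2\beta\cdot\nabla Z_1-\kappa Z_{1,s},\\
P_2=2\beta\cdot\nabla Z_2-\kappa Z_{2,s}+\frac{|\nabla Z_1-\beta Z_{1,s}|^2}{Y_s}+\frac{Z_{1,s}^2}{Y_s^3}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:terms}
There are smooth functions $q(y)>0$ and $d(y)\in\mathbb C$, independent of $\gamma$, with $q(0)=1$ and $d(0)=-ig_1$, such that:
\begin{itemize}
\item[i)] $\langle Z_{2,s}\rangle\in\omega^2\gamma^2q|E|^2+\cS^1$, and $\langle A_2\rangle\in\langle Z_{2,s}\rangle\operatorname{diag}(I,0)+\cS^1$;
\item[ii)] $|\Lambda_1|+\|\Phi_1-\widehat\Phi\|_{H^1}=O(\omega^{-M})$ for some $\widehat\Phi\in\gamma s\re(dE)+\cS_2^{-1-\alpha}$.
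\end{itemize}
\end{lemma}

\begin{proof}
i) By \eqref{coeff}, $\partial_s\langle P_2\rangle\in\Delta_y\langle Z_2\rangle-s^p\langle Z_{2,s}\rangle+\cS^{-M}\subset\cS^1$. Hence $\langle P_2\rangle\in\cS^0$. Also $\nabla\langle Z_2\rangle\in\cS^1$. This gives the assertion on $A_2$. Now take the mean of the second formula in \eqref{P12}, insert \eqref{Z1} and freeze the coefficients at $s=0$. The quadratic form in $DZ_1$ is positive definite, and it equals $|DZ_1|^2$ at the origin. This gives the assertion on $Z_2$.

ii) Differentiating the eigenvalue equation, we get
\[
(L+\Lambda)\Phi_1=\frac R{Y_s}-\Lambda_1\varphi,\qquad R=\dv(A_1D\varphi)+Z_{1,s}(ps^{p-1}-\Lambda)\varphi.
\]
A direct computation gives
\[
\dv(A_1D\varphi)=Z_{1,s}\Delta_y\varphi-2\nabla\varphi_s\cdot\nabla Z_1+\varphi_{ss}P_1+\varphi_s(\partial_sP_1-\Delta_yZ_1).
\]
By \eqref{Z1}, the last bracket is in $-s^pZ_{1,s}+\cS^{-M}$. Moreover $\varphi$ and its $y$-derivatives are $O(s)$. Hence $\langle R\rangle=0$ and
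\[
R\in-2\nabla\varphi_s\cdot\nabla Z_1+\varphi_{ss}P_1+\cS^0\ \subset\ \omega\gamma\re\big(c(y)E\big)+\cS^{1-\alpha},
\]
where $c$ is smooth and independent of $\gamma$. By \eqref{origin} and \eqref{axis}, $c(0)=-2ig_1$.

For $j=1$ the operator \eqref{ode} maps $se^{-\omega\nu s}$ to $-2\omega\sqrt{\kappa-\beta_1^2}\,e^{-\omega\nu s}$. We therefore set $d=c/(2Y_s\sqrt{\kappa-\beta_1^2})$, evaluated at $s=0$. Lemma \ref{lem:solve} corrects $\gamma s\re(dE)$ to a function $\widehat\Phi$ of the stated form, with $\langle\widehat\Phi\rangle=0$, $\widehat\Phi=0$ on $\{s=0\}$, and
\[
(L+\Lambda)(\Phi_1-\widehat\Phi)=-\Lambda_1\varphi+O(\omega^{-M})\quad\text{in }L^\infty(\Omega).
\]
Testing with $\varphi$ gives $\Lambda_1=O(\omega^{-M})$. We have $\int_\Omega\Phi_1\varphi\,dx=0$, and $\int_\Omega\widehat\Phi\varphi\,dx=O(\omega^{-M})$ because $\langle\widehat\Phi\rangle=0$. Since $L+\Lambda$ is coercive on the orthogonal complement of $\varphi$, the proof is complete.
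\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

We take the coefficient of $t^2$ in \eqref{exact}. The first term contributes $O(\omega^{1-M})$, by Lemma \ref{lem:terms} and $\int_\Omega\varphi\psi\,dx=0$. So does the last one, by \eqref{coeff}. Since $sD\varphi-\varphi Ds=s^2Dg$, and only mean parts survive integration against regular functions, we obtain $J_2=I_1+I_2+O(\omega^{1-M})$, where
\begin{align*}
I_1&=\int\Big(\langle Z_{2,s}\rangle H\varphi-s^2\langle A_2\rangle Dg\cdot D\sigma\Big),\\
I_2&=\int\Big(Z_{1,s}H\widehat\Phi-A_1(sD\widehat\Phi-\widehat\Phi Ds)\cdot D\sigma\Big).
\end{align*}
By Lemma \ref{lem:J2small},
\begin{equation}\label{final}
I_1+I_2=O(\omega^{-p-1}).
\end{equation}

\medskip
\emph{\textbf{Step 1.} We show that $\partial_n\psi(x_0)=0$.}

We have $H\varphi=-\Lambda\sigma gs^2+O(s^{2+\alpha})$. Lemma \ref{lem:terms} i) gives
\[
I_1=\omega^2\int\gamma^2q\,\big(-\Lambda\sigma g-\nabla g\cdot\nabla\sigma\big)(y,0)\,s^2|E|^2+O(\omega^{-1-\alpha}).
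\]
The first term of $I_2$ is $O(\omega^{-2})$. In the second one,
\[
A_1\in\omega\gamma\re\big(B(y)E\big)+\cS^0,\qquad sD\widehat\Phi-\widehat\Phi Ds\in\omega\gamma s^2\re\big(dE\,(ie_1,-\nu)\big)+\cS^{-1-\alpha},
\]
where $B$ is a smooth matrix independent of $\gamma$. Discarding the oscillating modes and freezing $D\sigma$ at $s=0$, we find
\[
I_2=\omega^2\int\gamma^2h(y)\,s^2|E|^2+O(\omega^{-1-\alpha}),
\]
with $h$ continuous and independent of $\gamma$.

To find $h(0)$ we evaluate all coefficients at the origin. Then $Z_1$ becomes $e^{-\omega s}\cos\omega y_1$ and $\widehat\Phi/s$ becomes $G=g_1e^{-\omega s}\sin\omega y_1$. By \eqref{origin}, $D\sigma=(\nabla\sigma,0)$. Therefore
\[
-A_1DG\cdot D\sigma=\big(G_s\nabla Z_1-Z_{1,s}\nabla G\big)\cdot\nabla\sigma=\omega^2e^{-2\omega s}g_1\,\partial_{y_1}\sigma.
\]
By \eqref{axis}, this means that $h(0)=\nabla g(0)\cdot\nabla\sigma(0)$.

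Integrating in $s$, we conclude that
\[
I_1+I_2=\frac1\omega\int_{\{|y|<\rho\}}\gamma^2\,\Gamma\,dy+O(\omega^{-1-\alpha}),
\]
where $\Gamma$ is continuous and independent of $\gamma$. At the origin the gradient terms cancel, and
\[
\Gamma(0)=-\tfrac14\Lambda\,\sigma(0)g(0).
\]
By \eqref{final}, $\int\gamma^2\Gamma\,dy=0$ for every $\gamma$. Hence $\Gamma(0)=0$, and so $\psi_s(0)=\sigma(0)=0$.

\medskip
\emph{\textbf{Step 2.} We reach a contradiction.}

Step 1 applies at every boundary point where the gradient of $u$ is nonzero. So $\psi=\psi_s=0$ on $Q\cap\{s=0\}$. Equation \eqref{psi} reads
\[
\kappa\psi_{ss}=-\Delta_y\psi+2\beta\cdot\nabla\psi_s+s^p\psi_s+(\Lambda-ps^{p-1})\psi-s^p.
\]
If all $y$-derivatives of $\psi_s$ are $O(s^b)$, this equation shows that they are $O(s^{\min\{b,p\}+1})$. Starting from $b=0$, after finitely many steps they are $O(s^{p+1})$. Consequently
\[
\sigma=O(s^{p+1}),\qquad D\sigma=O(s^p),\qquad H=s^p+O(s^{p+2}).
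\]
Now $A_1$ and $Z_{1,s}$ are in $\cS^1$, while $\widehat\Phi$ and $sD\widehat\Phi$ are in $\cS^{-1}$. Hence $I_2=O(\omega^{-p-1})$. Since $A_2\in\cS^2$, the second term of $I_1$ is also $O(\omega^{-p-1})$. By Lemma \ref{lem:terms} i), for $\gamma\not\equiv0$ and large $\omega$,
\[
I_1+I_2=\omega^2\int\gamma^2q\,g\,s^{p+1}|E|^2+O(\omega^{-p-1})\ \ge\ c\,\omega^{-p},\qquad c>0.
\]
This contradicts \eqref{final} and proves Proposition \ref{prop:key}.\qed

\section{Proof of Theorem \ref{thm:generic}}\label{sec:generic}

We use the following consequence of elliptic estimates. If $\Theta_j\to\id$ in $C^2$, $\PP(\Theta_j,w_j)=0$ and $\|w_j\|_\infty\le m$, then a subsequence of $(w_j)$ converges in $X$ to a solution $u$ of \eqref{stat} with $\|u\|_\infty\le m$. If the $w_j$ are nontrivial, so is $u$, because $\|w_j\|_\infty^{p-1}$ is at least the first Dirichlet eigenvalue of $\Theta_j(\Omega)$. In this case the values of $J$ converge, if the eigenfunctions are normalized in $L^2$.

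The next lemma is the classical generic nondegeneracy result \cite{ST,Henry}. We give the proof because $f$ may fail to be $C^2$.

\begin{lemma}\label{lem:nondeg}
For every $m>0$, the domains in which all solutions of \eqref{stat} with $\|u\|_\infty\le m$ are nondegenerate form a dense subset of $\D$.
\end{lemma}

\begin{proof}
Fix $\Omega\in\D$ and let $\mathcal K\subset X$ be the compact set of these solutions. For $u\in\mathcal K$ and a smooth vector field $\xi$, differentiating the identity $\PP(\Theta,u\circ\Theta)=0$ at interior points gives $\partial_\Theta\PP(\id,u)\xi=-L(\xi\cdot\nabla u)$. If $z\in\ker L$ is orthogonal to all these functions, Green's formula gives $\partial_nu\,\partial_nz=0$ on $\partial\Omega$. If $u\not\equiv0$, then $z=0$ by unique continuation. If $u\equiv0$, the kernel is trivial anyway.

By compactness there are smooth fields $\xi_1,\dots,\xi_l$ such that
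\[
(\tau,w)\in\R^l\times X\longmapsto\PP\Big(\id+\sum_i\tau_i\xi_i,\ w\Big)
\]
is a submersion in a neighborhood of $\{0\}\times\mathcal K$. Its zeros there form a $C^1$ manifold of dimension $l$. For small $\tau$, this manifold contains all the zeros with $\|w\|_\infty\le m$. By Sard's theorem, which holds for $C^1$ maps between manifolds of equal dimension, the projection onto $\tau$ has regular values arbitrarily close to $0$. For these values all such zeros are nondegenerate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
For $m\in\mathbb N$, let $\mathcal O_m$ be the set of domains in which $J(u)\ne0$ for all nontrivial solutions with $\|u\|_\infty\le m$. By the compactness property above, $\mathcal O_m$ is open.

To prove that it is dense, take $\Omega$ as in Lemma \ref{lem:nondeg}. Its nontrivial solutions with $\|u\|_\infty\le m$ are isolated and form a compact set, so they are finitely many, say $u^1,\dots,u^n$. By compactness again, in a small neighborhood $\mathcal U$ of $\Omega$ every nontrivial solution bounded by $m$ is one of the continuations $u^i_{\Omega'}$. These are nondegenerate, so Proposition \ref{prop:key} applies at each $\Omega'\in\mathcal U$. Hence each open set $\{\Omega'\in\mathcal U:J(u^i_{\Omega'})\ne0\}$ is dense in $\mathcal U$. Their intersection is dense in $\mathcal U$ and is contained in $\mathcal O_m$.

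By Baire's theorem $\bigcap_m\mathcal O_m$ is a dense $G_\delta$ set, and Proposition \ref{prop:CDW} concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:rays}}\label{sec:rays}

In this section $N\ge1$, norms are uniform norms, and $e^{t\Delta}$ is the Dirichlet heat semigroup. It is analytic on $C_0(\Omega)$, so that
\begin{equation}\label{analytic}
\|e^{t\Delta}\Delta w\|\le Ct^{-1}\|w\|\qquad(w\in C_c^\infty(\Omega),\ t>0).
\end{equation}
The next lemma says that a suitable oscillation with amplitude $m$ is converted, almost instantly, into a prescribed profile with amplitude $m^p$.

\begin{lemma}\label{lem:osc}
Let $a\in C_c^\infty(\Omega)$ and $t_\eps=\eps^{1-1/p}$. There are $w_\eps\in C_c^\infty(\Omega)$ with the following property. For every $z\in C_0(\Omega)$ and $m>0$, the solution $v_\eps$ of \eqref{heat} starting from $z+mw_\eps$ exists on $[0,t_\eps]$ for small $\eps$, and
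\[
v_\eps(t_\eps)\to z+m^pf(a)\quad\text{in }C_0(\Omega)\text{ as }\eps\to0.
\]
\end{lemma}

\begin{proof}
Here $\langle\cdot\rangle$ denotes the mean in the periodic variable $\vartheta$. Let
\[
H(\tau,\vartheta)=b\big(e^{-\tau}\cos\vartheta+\delta e^{-4\tau}\cos2\vartheta\big),\qquad c(b,\delta)=\int_0^\infty\langle f(H(\tau,\cdot))\rangle\,d\tau.
\]
Then $c(1,0)=0$ and $\partial_\delta c(1,0)=\frac p{p+3}\langle|\cos\vartheta|^{p-1}\cos2\vartheta\rangle$. This is positive, because $|\cos\vartheta|^{p-1}$ is an increasing function of $\cos2\vartheta$. So we can fix $\delta>0$ and then $b>0$ such that $c(b,\delta)=1$. Let $h$ be periodic with $h''=H(0,\cdot)$, and put
\[
w_\eps=\eps^{2-2/p}\Delta\big(a(x)h(x_1/\eps)\big),\qquad W(t)=e^{t\Delta}w_\eps.
\]
By the maximum principle and \eqref{analytic}, $\|W(t)\|\le C\eps^{-2/p}(1+t/\eps^2)^{-1}$. Hence, for $K\ge1$,
\begin{equation}\label{Wbounds}
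\|W(t_\eps)\|\to0,\qquad\int_0^\infty\|W\|^p\,dt\le C_1,\qquad\int_{K\eps^2}^\infty\|W\|^p\,dt\le CK^{1-p}.
\end{equation}
By H\"older's inequality, also $\int_0^{t_\eps}\|W\|^{p-1}\,dt\to0$.

Let $\eta=v_\eps-mW$. We have $|f(mW+\eta)-f(mW)|\le C(|W|^{p-1}|\eta|+|\eta|^p)$. As long as $t\le t_\eps$ and $\|\eta\|\le\|z\|+m^pC_1+1$, Duhamel's formula therefore gives
\[
\eta(t)=e^{t\Delta}z+m^p\int_0^te^{(t-t')\Delta}f(W(t'))\,dt'+o(1),
\]
uniformly in $t$. By continuity, the bound on $\eta$ and this formula hold up to $t_\eps$ when $\eps$ is small. It remains to show that the integral at $t=t_\eps$ tends to $f(a)$.

The function $a(x)H(t/\eps^2,x_1/\eps)$ solves the heat equation up to an error $O(\eps^{-1})$, and it equals $\eps^{2/p}w_\eps+O(\eps)$ at $t=0$. So it equals $\eps^{2/p}W+O(K\eps)$ for $t\le K\eps^2$. By \eqref{Wbounds}, for fixed $K$ the integral is
\[
\int_0^Ke^{(t_\eps-\eps^2\tau)\Delta}\big[f(a)\,f(H(\tau,x_1/\eps))\big]\,d\tau+o(1)+O(K^{1-p}).
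\]
If $a_1\in C_c^\infty(\Omega)$ and $h_1$ is smooth and periodic, then $a_1h_1''(x_1/\eps)=\eps^2\Delta(a_1h_1(x_1/\eps))+O(\eps)$. By \eqref{analytic}, $e^{t\Delta}$ applied to this function tends to zero when $\eps\to0$ and $t/\eps^2\to\infty$. By uniform approximation, the same holds for $f(a)F(x_1/\eps)$, for any continuous periodic $F$ with zero mean. Since $t_\eps\to0$ and $t_\eps/\eps^2\to\infty$, dominated convergence shows that the last integral tends to $f(a)\int_0^K\langle f(H)\rangle\,d\tau$. We conclude by letting $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rays}]
Let $\G_0\subset\G$ be the set of data whose solution tends uniformly to zero. Let $\B_0$ be the set of data whose solution has negative energy $\frac12\int|\nabla v|^2-\frac1{p+1}\int|v|^{p+1}$ at some positive time. The zero solution is asymptotically stable, and negative energy implies blow-up in finite time (see \cite{QS}). Hence $\B_0\subset\B$, and by continuous dependence both sets are open in $C_0(\Omega)$. Both are nonempty, and a datum belongs to one of them as soon as its solution does at some time.

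Put $\mathcal A_i=\G_0$ for $i\in I$ and $\mathcal A_i=\B_0$ otherwise. Consider the statement
\[
(S_l)\qquad\text{there are }F_0,\dots,F_l\in C_0(\Omega)\text{ such that }\sum_{j=0}^l\lambda_i^{p^j}F_j\in\mathcal A_i\text{ for all }i.
\]
By Descartes' rule of signs for real exponents, the $n\times n$ matrix $(\lambda_i^{p^j})_{1\le i\le n,\,0\le j<n}$ is invertible. So $(S_{n-1})$ holds.

Assume $(S_l)$ with $l\ge1$. By openness and density, we may suppose that $F_l=f(a)$ with $a\in C_c^\infty(\Omega)$. For each $i$ we apply Lemma \ref{lem:osc} with $z=\sum_{j<l}\lambda_i^{p^j}F_j$ and $m=\lambda_i^{p^{l-1}}$. For small $\eps$, the solution starting from $z+mw_\eps$ is in $\mathcal A_i$ at time $t_\eps$, and so $z+mw_\eps\in\mathcal A_i$. This is $(S_{l-1})$, with $F_{l-1}+w_\eps$ in place of $F_{l-1}$.

Thus $(S_0)$ holds, that is, $\lambda_iF_0\in\mathcal A_i$ for all $i$. Any $v_0\in C_c^\infty(\Omega)$ sufficiently close to $F_0$ has the required properties.
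\end{proof}

\end{document}
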